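# The Stable Chow Groups of the Moduli Spaces of Abelian Varieties in Characteristic $p$

Claude

*Autonomous unpublished manuscript*

We describe what becomes of an algebraic cycle on a compactification of ${\cal A}_g\otimes\overline{\mathbb F}_p$ when $g$ is increased. On the Satake compactification every cycle becomes rationally equivalent to a supersingular one, and the Chern numbers of the Hodge bundle are its only invariants. On the Delaunay–Voronoi compactification one needs toric cycles as well, and numerically trivial cycles become rationally trivial. The proof connects a family of abelian varieties to its Frobenius twist.

## §0 Introduction

Let ${\cal A}_g$ be the moduli space of principally polarized abelian varieties of dimension $g$, let ${\cal A}_g^*$ be its Satake compactification, and let $\tilde{\cal A}_g$ be the Delaunay–Voronoi or the perfect cone compactification. Mumford [M2] and van der Geer [vdG1] computed the Chow ring of $\tilde{\cal A}_g$ for $g=2$ and $3$. It is generated by boundary classes and the Chern classes $\lambda_i$ of the Hodge bundle $\mathbb E$. As expected in [vdG1, §5], this does not persist: the class of ${\cal A}_1\times{\cal A}_5$ is not a polynomial in the $\lambda_i$, see [C-O-P], [G-G-I].

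In topology one passes to the limit over $g$ by multiplying with a fixed abelian variety. The stable cohomology of ${\cal A}_g$ was found by Borel [B] and that of ${\cal A}_g^*$ by Charney and Lee [C-L]; see also [Ch-L], [G-H-T]. Grushevsky [G, Open Problem 5] asked for the stable homology, and possibly the stable Chow rings, of the two spaces $\tilde{\cal A}_g$. Ekedahl and van der Geer [E-vdG] asked which subvarieties of ${\cal A}_g^*$ have a tautological class.

We study these questions for arbitrary cycles over $\overline{\mathbb F}_p$. Theorem 1 says that the class in ${\cal A}^*_{g+3d}$ of any $d$-dimensional cycle on ${\cal A}_g^*$ is determined by its $\lambda$-numbers. This gives
$$\varinjlim_g CH_*({\cal A}_g^*)\otimes\mathbb Q\;\cong\;\mathbb Q[x_1,x_3,x_5,\ldots],$$
with a basis of Schubert cycles in Lagrangian Grassmannians of supersingular abelian varieties. Theorem 2 is a version inside Newton strata. Theorem 3 says that on $\tilde{\cal A}_g$ every cycle is stably a combination of products of these cycles with toric cycles. It also says that numerical equivalence stably implies rational equivalence, a stable form of Beilinson's conjecture over finite fields.

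Frobenius multiplies a $d$-cycle by a power of $p$, while it replaces an abelian variety by an isogenous one. Playing these two facts against each other is a familiar way to obtain relations among Chern classes in characteristic $p$. To apply it to all cycles we need to know how the class of a family changes under an isogeny. We show that it changes by products of cycles of lower dimension, and induction does the rest. The Grassmannians are those of Moret-Bailly [MB], Harashita [Ha] and Hoeve [Ho], and the use of chains of $\alpha_p$-isogenies goes back to Oort.

We do not treat characteristic zero, and we do not prove that the Chow groups themselves become independent of $g$; see §6.

## §1 Preliminaries

We work over $k=\overline{\mathbb F}_p$, with $p$ any prime. Moduli spaces are coarse. Chow groups have rational coefficients and are graded by dimension. Abelian varieties are principally polarized unless another polarization is specified.

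The following facts can be found in [F-C, Ch. II, IV, V]. The geometric points of ${\cal A}_g^*$ are the abelian varieties of dimension $\le g$; the one of dimension $0$ is called the cusp. A semi-abelian scheme over a normal variety $S$, with generic fibre an abelian variety of dimension $g$, defines a morphism $S\to{\cal A}_g^*$. It sends a point to the abelian part of its fibre. An abelian variety over a function field, with any polarization, extends after a finite field extension to a semi-abelian scheme over a normal projective model. For a discrete valuation $v$ we write $A_v$ for the abelian part of the semi-abelian reduction of $A$. It is functorial and compatible with products and polarizations.

Products of abelian varieties give morphisms ${\cal A}_g^*\times{\cal A}_h^*\to{\cal A}_{g+h}^*$, hence a commutative and associative product $z*z'$ of cycle classes. Any two points of a connected projective $k$-scheme have the same class, since Jacobians over $k$ have only torsion points. So the *stabilization map*
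$$CH_d({\cal A}_g^*)\longrightarrow CH_d({\cal A}_{g+h}^*),\qquad z\mapsto z*[\mathrm{pt}],$$
does not depend on the point. Taking the cusp gives the inclusion of a boundary component. A relation *holds in genus $G$* if it holds after stabilization to ${\cal A}_G^*$. We use the same language for $Y\times{\cal A}_g^*$, where $Y$ is an auxiliary projective variety. For Theorems 1 and 2 one may take $Y$ to be a point.

Let $K/k$ be finitely generated of transcendence degree $n$, let $y\in Y(K)$, and let $A/K$ be an abelian variety of dimension $\le g$. On a suitable projective model $S$ of $K$ these data define a morphism to $Y\times{\cal A}_g^*$. We denote the push-forward of $[S]$ by
$$[y,A]\in CH_n(Y\times{\cal A}_g^*).$$
These classes span the Chow group. A finite extension of $K$ multiplies $[y,A]$ by its degree, so we make such extensions freely. The class vanishes if $(y,A)$ is defined over an algebraically closed subfield of $\overline K$ of transcendence degree $<n$.

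On a smooth toroidal compactification the $\lambda_i$ generate the ring
$$R_g=\mathbb Q[\lambda_1,\ldots,\lambda_g]/\bigl(c(\mathbb E)c(\mathbb E^\vee)-1\bigr),$$
see [vdG2], [E-V]. It satisfies Poincaré duality, and $\dim R_g^d$ is the number of partitions of $d$ into distinct parts $\le g$. By van der Geer and Looijenga [vdG-L], in characteristic $p$ the $\lambda_i$ are pulled back from the Chow cohomology of ${\cal A}_g^*$. So a class $z\in CH_d({\cal A}_g^*)$ has *$\lambda$-numbers* $\deg(Q(\lambda)\cap z)$, and these define a surjection
$$CH_d({\cal A}_g^*)\longrightarrow (R_g^d)^\vee .$$
For a generically abelian family they are the Chern numbers of its Hodge bundle. They are unchanged by stabilization, as one sees by multiplying with a point of ${\cal A}_h$.

## §2 Moret-Bailly Cycles

Let $P$ be an abelian variety with a polarization whose kernel $N$ is killed by Frobenius $F$ and Verschiebung $V$. Subgroup schemes of $N$ correspond to subspaces of $\mathfrak n=\mathrm{Lie}\,N$, and the Weil pairing corresponds to a perfect form on $\mathfrak n$. This form is alternating, also for $p=2$, because subgroups of order $p$ are isotropic. The polarization descends to a principal one on the quotient by any Lagrangian subgroup. For both facts see [M1, §23].

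Fix such a $P_0$ of dimension $2$ with $\dim\mathfrak n_0=2$. For example, let $E_0$ be a supersingular elliptic curve, choose $\beta\in\mathrm{End}(E_0)$ of degree $cp^2-p$ for some integer $c$, and polarize $E_0^2$ by
$$\begin{pmatrix}p&\beta\\ \bar\beta&cp\end{pmatrix}.$$
This polarization has degree $p^2$ and inseparable entries, so its kernel is $\alpha_p^2$.

Let $L_m$ be the Lagrangian Grassmannian of $\mathfrak n_0^{\oplus m}$, with universal subbundle $\Lambda$. The quotients of $P_0^m$ define a morphism $L_m\to{\cal A}_{2m}$. These morphisms are compatible with products and with the maps $L_m\times L_{m'}\to L_{m+m'}$.

**(2.1) Lemma.** *Let ${\cal V}$ be a symplectic vector bundle of rank $2m+2$ on a variety, and $\ell\subset{\cal V}$ a line subbundle. The inclusion $LG(\ell^\perp/\ell)\subset LG({\cal V})$ is surjective on $CH_d$ for $d\le m$.*

*Proof.* The complement consists of the Lagrangians $\Lambda$ not containing $\ell$. Sending $\Lambda$ to the image of $\Lambda\cap\ell^\perp$ makes it a bundle of affine spaces of dimension $m+1$ over $LG(\ell^\perp/\ell)$. So its $CH_d$ vanishes for $d\le m$. $\square$

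**(2.2) Lemma.** *A class in $CH_d(L_m)$ is determined by its $\lambda$-numbers.*

*Proof.* The subgroup attached to $\Lambda$ is the kernel of $F\colon\Lambda\to\Lambda^{(p)}$, where $\Lambda$ is viewed as a vector group. Computing its Lie complex from this presentation and from the isogeny $P_0^m\to A$ gives
$$[\mathrm{Lie}\,P_0^m]-[\mathrm{Lie}\,A]=[\Lambda]-[\Lambda^{(p)}]$$
in $K_0(L_m)$. Hence
$$\mathrm{ch}_i(\mathbb E)=(p^i-1)\,\mathrm{ch}_i(\Lambda^\vee)\qquad(i\ge1).$$
The classes $\mathrm{ch}_i(\Lambda^\vee)$ generate the Chow ring of $L_m$, which satisfies Poincaré duality. $\square$

By these lemmas $M_d=CH_d(L_m)$ is independent of $m\ge d$. We call its elements *Moret-Bailly cycles*; they live in genus $2d$. The ring $M=\bigoplus M_d$ is the graded dual of the Hopf algebra $\mathbb Q[\mathrm{ch}_1,\mathrm{ch}_3,\ldots]$, whose generators are primitive. So $M$ is a polynomial ring with one generator in each odd dimension.

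## §3 Isogenies and Frobenius

We call $z\in CH_n(Y\times{\cal A}_g^*)$ *decomposable* if in genus $g+2n$ it lies in
$$\sum_{j=1}^n CH_{n-j}(Y\times{\cal A}_g^*)*M_j .$$
We write $z\equiv z'$ if $z-z'$ is decomposable. This relation is preserved by stabilization. In this section $K$ has transcendence degree $n$ and $y\in Y(K)$.

**(3.1) Proposition.** *Let $P/K$ have dimension $g$ and a polarization whose kernel $N$ has order $p^2$ and is killed by $F$ and $V$. If $A$ and $A'$ are its quotients by two subgroups of $N$ of order $p$, then $[y,A]\equiv[y,A']$.*

*Proof.* Choose a normal projective model $S$ on which $y$ is a morphism and $P$ is semi-abelian. After blowing up and normalizing, the Lie algebras of $N$ and of the two subgroups extend to subbundles $\ell,\ell'\subset\mathfrak n\subset\mathrm{Lie}\,P$. The $p$-th power map vanishes on $\mathfrak n$, since it does so generically. Thus $N$ extends to a finite flat subgroup scheme, locally isomorphic to $\alpha_p^2$.

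The form on $\mathfrak n$ extends to a perfect form over $S$. It suffices to check this over the completed local ring at a point of codimension one. There $P$ has a Raynaud extension, with the same finite subgroup schemes, whose abelian quotient $B$ has an induced polarization of degree $\le p^2$. The group $N$ is unipotent, so it meets the torus trivially and maps isomorphically onto the kernel of the polarization of $B$. The two Weil pairings agree on $N$ (see [F-C, II.2, III.7]), and that of the abelian scheme $B$ is perfect.

Put ${\cal V}=\mathfrak n\oplus\mathfrak n_0^{\oplus n}$. The quotient of $P\times P_0^n$ by the universal Lagrangian subgroup is a semi-abelian scheme over the normal variety $LG({\cal V})$. It gives a morphism
$$LG({\cal V})\longrightarrow Y\times{\cal A}^*_{g+2n}.$$
On $LG(\ell^\perp/\ell)=S\times L_n$ this is the product of the family $A$ with the Moret-Bailly family.

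Fix $\Lambda_0\in L_n$ and consider the section $\ell'\oplus\Lambda_0$ of $LG({\cal V})$. Its push-forward is the stabilization of $[y,A']$. By Lemma (2.1) it is rationally equivalent to a cycle on $S\times L_n$. As $L_n$ is cellular, this cycle has the form
$$a\,[S]\times[\mathrm{pt}]+\sum w_i\times s_i,\qquad \dim s_i\ge1.$$
Projection to $S$ gives $a=1$. Pushing forward proves the claim. $\square$

Call $A$ and $A'$ *$p$-isogenous* if over $\overline K$ there is an element of $\mathrm{Hom}(A,A')[1/p]$ which respects the polarizations. Write
$$T(A)=\varprojlim A[p^i](\overline K).$$
Over $\overline K$ the $p$-divisible group of $A$ is the product of an étale part, its dual, and a local-local part. So $A'$, together with the $p$-isogeny, is given by two independent data: a lattice $T\subset T(A)\otimes\mathbb Q$, and a self-dual Dieudonné lattice in the isocrystal of the local-local part. We write $A(T)$ if only the first is changed.

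**(3.2) Proposition.** *If a $p$-isogeny identifies $T(A)$ with $T(A')$, then $[y,A]\equiv[y,A']$.*

*Proof.* Let $D,D'$ be the covariant Dieudonné modules of the local-local parts, over the Witt ring $W$ of $\overline K$. We use induction on the length of $D'/(D\cap D')$. If it is not zero, then, since $F$ and $V$ are nilpotent on this quotient, there is an $x\in D'\setminus D$ with $Fx,Vx\in D\cap D'$. Then also $px\in D\cap D'$. Put
$$D^+=D+Wx,\qquad D^-=(D^+)^\vee,\qquad D_1=D^-+Wx .$$
We have $D\cap D'\subset D^-\subset D$. All three lattices are stable under $F$ and $V$, and
$$D^+/D^-=D/D^-\oplus D_1/D^-$$
has length two and is killed by $F$ and $V$. The pairing is integral on $D_1$, so $D_1$ is self-dual.

Thus $D^-$ defines a $P$ as in (3.1), with quotients $A$ and $A_1$, and $[y,A]\equiv[y,A_1]$. Since $D_1\cap D'$ contains both $D\cap D'$ and $x$, induction applies to $A_1$ and $A'$. $\square$

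**(3.3) Corollary.** *Let $\Omega\subset\overline K$ be algebraically closed of transcendence degree $<n$. If $y\in Y(\Omega)$ and $A$ is $p$-isogenous to an abelian variety $B$ defined over $\Omega$, then $[y,A]\equiv0$.*

*Proof.* The variety $B'=B(T(A))$ is defined over $\Omega$, so $[y,B']=0$. Now apply (3.2). $\square$

To change the lattice $T(A)$ we need one more dimension.

**(3.4) Proposition.** *If $A$ and $A'$ are $p$-isogenous of dimension $g$, then $[y,A]\equiv[y,A']$ on $Y\times{\cal A}^*_{g+1}$.*

*Proof.* By (3.2) we may assume that $A'=A(T')$, where $T'=T+\mathbb Z_px$ contains $T=T(A)$ with index $p$. Let $E$ be an elliptic curve over $k(j)$ with invariant $j$, and let $e$ generate $p^{-1}T(E)$. Put
$$T''=(T\oplus T(E))+\mathbb Z_p(x,e),\qquad B=(A\times E)(T'').$$
The projection of $T''$ to $T\otimes\mathbb Q$ is $T'$, and its intersection with $T\otimes\mathbb Q$ is $T$.

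Choose a finite extension $K'$ of $K(j)$ and a normal projective model of $K'$ on which $y$ is a morphism and $B$ is semi-abelian. We take it to dominate a projective model of $K$. Let $j_0$ be the invariant of $E_0$. Pushing forward the divisor of $j-j_0$ gives
$$\sum_v v(j-j_0)\,[y_v,B_v]=0, \tag{1}$$
where $v$ runs over the prime divisors and $y_v$ is the specialization of $y$. If $v(j-j_0)\ne0$, then $B_v$ is $p$-isogenous to $A_v\times E_0$ or to $A_v$.

Suppose that $v$ is non-trivial on $K$. Then $y_v$ and $A_v$ are defined over a field of transcendence degree $<n$, and the term is decomposable by (3.3).

Suppose that $v$ is trivial on $K$. Extend it to $\overline{K'}$, and let $T^f\subset T(B)=T''$ consist of the sequences of torsion points that extend to the semi-abelian model. This is the Tate module of a $p$-divisible subgroup, the finite part. So it is saturated in $T''$ and maps onto $T(B_v)$. Moreover $T^f\otimes\mathbb Q$ and the specialization map can be computed on $A\times E$. There are two cases.

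- At a zero of $j-j_0$ the reduction is good and $T^f=T''$. As $T(E_0)=0$, specialization is the projection. So $T(B_v)=T'$.
- At a pole $E$ is a Tate curve, with finite part $\mu_{p^\infty}$, and $T^f\otimes\mathbb Q=T\otimes\mathbb Q$. So $T(B_v)=T$.

By (3.2) we may replace $B_v$ by $A'\times E_0$ in the first case and by $A$ in the second. Counted with residue degrees over $K$, the zeros and the poles both have total multiplicity $[K':K(j)]$. So (1) gives $[y,A']\equiv[y,A]$. $\square$

Let $\varphi$ be the $k$-linear $p^2$-power Frobenius endomorphism of our moduli spaces, acting trivially on $Y$.

**(3.5) Conclusion.** *For $z\in CH_n(Y\times{\cal A}_g^*)$ and $m\ge1$, the class $\varphi^m_*z-z$ is decomposable on $Y\times{\cal A}^*_{g+1}$.*

*Proof.* It suffices to take $m=1$ and $z=[y,A]$. Then $\varphi_*z=[y,A^{(p^2)}]$, and $p^{-1}F^2\colon A\to A^{(p^2)}$ respects the polarizations. $\square$

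## §4 Ring Structure for the Satake Compactification

**Theorem 1.** *Let $G\ge g+3d$. Every class in $CH_d({\cal A}_g^*)$ is equal in genus $G$ to a unique Moret-Bailly cycle. The kernel of*
$$CH_d({\cal A}_g^*)\longrightarrow CH_d({\cal A}_G^*)$$
*consists of the classes whose $\lambda$-numbers vanish, and the image is isomorphic to $(R_g^d)^\vee$. In particular there are ring isomorphisms (subscript is dimension)*
$$\varinjlim_g CH_*({\cal A}_g^*)\cong M\cong\mathbb Q[x_1,x_3,x_5,\ldots].$$

*Proof.* We use induction on $d$, the case $d=0$ being clear. Let $d\ge1$ and let $z$ be defined over $\mathbb F_{p^{2m}}$. Then
$$\varphi^m_*z-z=(p^{2md}-1)\,z,$$
so $z$ is decomposable on ${\cal A}^*_{g+1}$ by (3.5). Thus in genus $g+1+2d\le g+3d$ it is a sum of products $z'*s$ with $z'\in CH_{d-j}({\cal A}^*_{g+1})$, $s\in M_j$ and $j\ge1$.

By induction $z'$ is a Moret-Bailly cycle in genus $g+1+3(d-j)$. Hence $z'*s$ is one in genus
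$$g+1+3(d-j)+2j\le g+3d .$$
This proves existence. The other statements follow from (2.2) and the surjection $CH_d({\cal A}_g^*)\to(R_g^d)^\vee$. $\square$

**Table 4a.** The rank of the stable image of $CH_d({\cal A}_g^*)$.

| $g\backslash d$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $3$ | 1 | 1 | 1 | 2 | 1 | 1 | 1 | 0 | 0 | 0 | 0 |
| $4$ | 1 | 1 | 1 | 2 | 2 | 2 | 2 | 2 | 1 | 1 | 1 |
| $\ge d$ | 1 | 1 | 1 | 2 | 2 | 3 | 4 | 5 | 6 | 8 | 10 |

The formula in (2.2) makes the theorem explicit. With the conventions of [vdG1] for $Q$-classes we have $\deg\lambda_1=1/24$ for $g=1$. For $g=2$ we have $\deg\lambda_1^3=1/2880$ and $\mathrm{ch}_3=-\lambda_1^3/12$. So in genus $4$ and $11$ respectively,
$$[{\cal A}_1^*]_Q=\frac{[L_1]}{24(p-1)},$$
$$[{\cal A}_2^*]_Q=\frac{[L_2]}{5760\,(p^3-1)}+\Bigl(\frac1{(p-1)^3}-\frac1{p^3-1}\Bigr)\frac{[L_1]^{*3}}{17280}.$$

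The *tautological module* of [E-vdG] consists of the classes $Q(\lambda)\cap[{\cal A}_g^*]$.

**(4.1) Corollary.** *Every $d$-dimensional subvariety of ${\cal A}_g^*$ along which the torus rank is at least $3d$ has its class in the tautological module.*

*Proof.* The subvariety lies in the boundary component ${\cal A}_h^*$ with $h=g-3d$. It has the same $\lambda$-numbers as some $Q(\lambda)\cap[{\cal A}_h^*]$, so the two classes agree on ${\cal A}_g^*$. By [E-vdG, Thm. 3.5], the class $[{\cal A}_h^*]$ is a multiple of $\lambda_g\cdots\lambda_{h+1}\cap[{\cal A}_g^*]$. $\square$

In $p$-rank zero the rational equivalences need no degenerations.

**Theorem 2.** *Let ${\cal W}\subset{\cal A}_g$, with $g\ge2$, be a closed Newton stratum of $p$-rank zero. Let ${\cal W}'\subset{\cal A}_{g+2d}$ be the closed stratum whose polygon is obtained by adding that of $E_0^{2d}$. Fix points $a\in{\cal W}$ and $b\in L_d$. For every $z\in CH_d({\cal W})$ there is a unique $s\in M_d$ with*
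$$z*b=a*s\quad\text{in } CH_d({\cal W}').$$

*Proof.* The stratum is projective. It is connected: see [C-O] if it is not supersingular, and [O] if it is. This settles $d=0$.

For a family in ${\cal W}$ we have $T(A)=0$, so (3.2) alone compares $A$ with $A^{(p^2)}$. The semi-abelian schemes in the proof of (3.1) are now abelian, and $LG({\cal V})$ maps to ${\cal W}'$. As above, for $d\ge1$ we find that $z*b$ is a sum of products $z'*s$ with $z'\in CH_{d-j}({\cal W})$, $s\in M_j$ and $j\ge1$. Since $2(d-j)+2j=2d$, induction gives existence. Uniqueness follows from (2.2). $\square$

## §5 Comparison with the Toroidal Compactifications

Let $\Sigma_r$ be the second Voronoi or the perfect cone decomposition of the cone of positive semi-definite forms on $\mathbb Z^r$ with rational radical. We use three properties (see [G-H-T], [A-M-R-T, Ch. II]).

- The decomposition $\Sigma_{r+1}$ restricts to $\Sigma_r$ on the forms with the last basis vector in their radical.
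- The direct sum of two cones is a cone.
- A rational polyhedral cone of such forms is covered by finitely many cones of $\Sigma_r$.

Let $q\colon\tilde{\cal A}_g\to{\cal A}_g^*$ be the corresponding projective compactification; see [F-C, Ch. IV], and [L] for decompositions that are not smooth. The product maps extend to these spaces, so $*$ and stabilization are defined as before.

Let $H_r$ be the torus whose cocharacters are the integral symmetric bilinear forms on $\mathbb Z^r$. In its torus embedding for $\Sigma_r$ consider the orbit closures $X_\sigma$, for the cones $\sigma$ that contain a positive definite form. They are complete toric varieties. Let $\Delta_r$ be their union. Cycles on $\Delta_r$ are finite sums.

The fibres of $q$ are as follows. Let $A$ be an abelian variety of dimension $h$ over an algebraically closed field $\Omega\supset k$. The Poincaré bundle defines an $H_r$-torsor over $A^r$. Let $Z_r(A)\to A^r$ be the associated bundle with fibre $\Delta_r$. The group $GL_r(\mathbb Z)$ acts on it, and there is an invariant morphism from $Z_r(A)$ onto the fibre of $\tilde{\cal A}_{h+r}$ over $A$.

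For $A=0$ we call the images of the $X_\sigma$, and their combinations, *toric cycles*. They span the Chow groups of the fibre over the cusp, so they are closed under $*$. For general $A$, the copy of $X_\sigma$ over $0\in A^r$ maps to $A\times X_\sigma$.

Multiplication by the cusp of $\tilde{\cal A}_1$ lifts to a map $Z_r(A)\to Z_{r+1}(A)$ over $x\mapsto(x,0)$. On the fibres it is
$$\iota\colon\Delta_r\to\Delta_{r+1},\qquad \xi\mapsto\lim_{s\to0}\rho(s)\,\xi ,$$
where the cocharacter $\rho$ is the square of the last coordinate.

**Theorem 3.** *Let $\tilde{\cal A}_g$ be the Delaunay–Voronoi or the perfect cone compactification.*

*i) For each $d$ there is a number $c(d)$, independent of $g$, such that every class in $CH_d(\tilde{\cal A}_g)$ is in genus $g+c(d)$ a sum of products of a Moret-Bailly cycle and a toric cycle. In particular its stable image has finite dimension. If ${\cal T}$ is the subring of toric cycles in the limit, then*
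$$\varinjlim_g CH_*(\tilde{\cal A}_g)\cong\mathbb Q[x_1,x_3,x_5,\ldots]\otimes{\cal T}.$$

*ii) Let $f\colon S\to\tilde{\cal A}_g$ be a morphism from a smooth projective variety. If $z\in CH_d(S)$ is numerically trivial, then $f_*z=0$ in every sufficiently large genus.*

*iii) For such $f$ and a prime $l\ne p$, the image of $H_*(S,\mathbb Q_l)$ lies in the span of algebraic cycles in every sufficiently large genus.*

For the proof we first show that the abelian directions in the fibres of $q$ disappear stably. Let $U\subset GL_{r+1}(\mathbb Z)$ be the group that acts on $A^{r+1}$ by
$$(x_1,\ldots,x_r,x_{r+1})\mapsto(x_1+n_1x_{r+1},\ldots,x_r+n_rx_{r+1},x_{r+1}),\qquad n_i\in\mathbb Z.$$
It fixes the forms with the last basis vector in their radical, hence the subtorus $H_r$.

**(5.1) Lemma.** *For $u\in U$ we have $u_*\iota_*=\iota_*$ as maps $CH_*(\Delta_r)\to CH_*(\Delta_{r+1})$.*

*Proof.* It suffices to consider $X=X_\sigma$. Put $\rho'=u\rho$. Then $u\iota(\xi)=\lim_{t\to0}\rho'(t)\xi$. Consider the map
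$$X\times\mathbb G_m^2\ni(\xi,s,t)\longmapsto\rho(s)\rho'(t)\,\xi$$
to the torus embedding of $H_{r+1}$. Since direct sums of cones are cones, it extends to $X\times(\mathbb A^2\setminus0)$. Over $(0,1)$ it is $\iota$, and over $(1,0)$ it is $u\iota$.

For each cone $\tau\supset\sigma$ of $\Sigma_r$, the cone $\tau+\mathbb R_{\ge0}\rho+\mathbb R_{\ge0}\rho'$ is covered by finitely many cones of $\Sigma_{r+1}$. So the map extends to a proper toric modification $X'$ of $X\times\mathbb A^2$, which is an isomorphism away from the origin of $\mathbb A^2$. A form in the relative interior of $\sigma$ becomes positive definite after adding $a\rho+b\rho'$ with $a,b\ge0$ not both zero. Hence the divisors $D_s=\mathrm{div}(s)$ and $D_t=\mathrm{div}(t)$ of $X'$ map to $\Delta_{r+1}$.

The divisor $D_s$ is proper over the $t$-axis. Comparing its fibres at $t=1$ and $t=0$ shows that $\iota_*[X]$ is the push-forward of $D_t\cdot[D_s]$. Likewise $u_*\iota_*[X]$ is the push-forward of $D_s\cdot[D_t]$. These two classes agree on $D_s\cap D_t$ by [F, Thm. 2.4]. $\square$

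**(5.2) Lemma.** *Let $w\in CH_e(A^r)$, and assume $\deg w=0$ if $e=0$. Then $w\times0\in CH_e(A^{r+1})$ is a sum of classes $u_*w'-w'$ with $u\in U$.*

*Proof.* The Chow motive of an abelian variety is functorially the symmetric algebra on its part of degree one [K]. So integral matrices act on $CH_e(A^{r+1})$ polynomially in their entries, and this group is a union of finite-dimensional algebraic representations of $GL_{r+1}$. The span of the classes $u_*w'-w'$ is then the sum of the images of the elementary matrices $E_{i,r+1}$ in the Lie algebra, for $i\le r$.

Decompose $w$ into eigenvectors for the diagonal matrices. The component of weight zero is the push-forward of $w$ under the zero map, so it vanishes. We may thus assume that $w$ has weight $(a_1,\ldots,a_r)$ with some $a_i\ne0$. The class $v=w\times0$ is killed by $E_{i,r+1}$ and by $E_{r+1,r+1}$. Hence
$$E_{i,r+1}E_{r+1,i}\,v=(E_{ii}-E_{r+1,r+1})\,v=a_iv.\qquad\square$$

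**(5.3) Lemma.** *Every $m$-cycle on the fibre of $\tilde{\cal A}_g$ over $A$ is rationally equivalent, in the fibre of $\tilde{\cal A}_{g+m+1}$ over $A$, to a combination of cycles $A\times X_\sigma$.*

*Proof.* Lift the cycle to $Z_r(A)$, where $r=g-h$. Let $\Phi_e\subset CH_m(Z_r(A))$ be spanned by the subvarieties whose image in $A^r$ has dimension $\le e$. Sending $[W]\otimes[X_\sigma]$ to the $X_\sigma$-bundle over $W$ defines a surjection
$$CH_e(A^r)\otimes CH_{m-e}(\Delta_r)\longrightarrow\Phi_e/\Phi_{e-1}. \tag{2}$$
Indeed, over any field $CH_*(\Delta_r)$ is generated by the $X_\sigma$, with the divisors of characters as relations [F-M-S-S]. Over the generic point of $W$ the torsor is trivial, and a rational equivalence there extends up to an element of $\Phi_{e-1}$. In the first variable (2) is a flat pull-back. The map is equivariant for $GL_r(\mathbb Z)$, and stabilization corresponds to $w\otimes t\mapsto(w\times0)\otimes\iota_*t$.

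Let $w$ be as in (5.2). By the last two lemmas, $(w\times0)\otimes\iota_*t$ is a sum of terms
$$u_*(w'\otimes\iota_*t)-w'\otimes\iota_*t .$$
The map to the moduli space is $U$-invariant. So for $e\ge1$ one stabilization carries the image of $\Phi_e$ into that of $\Phi_{e-1}$. For $e=0$ one stabilization allows us to replace any point of $A^r$ by the origin. Since $\Phi_m$ is the whole group, $m+1$ steps suffice. $\square$

**(5.4) Proposition.** *Let $z\in CH_n(Y\times\tilde{\cal A}_g)$ with $q_*z=0$. After a number of stabilizations depending only on $n$, the class $z$ is a sum of products $z'*t$, with $z'$ a class on some $Y\times\tilde{\cal A}_h$ and $t$ a toric cycle of positive dimension.*

*Proof.* Let $Z$ be an $n$-dimensional subvariety whose image $\overline Z$ in $Y\times{\cal A}_g^*$ has dimension $e$. Let $(y,A)$ be the geometric generic point of $\overline Z$, with $\dim A=h$. Apply (5.3) to the fibre of $Z$ over this point. The resulting equivalence is defined over a finite extension of $k(\overline Z)$. Spread it out over a projective model $S$ of that field on which $(y,A)$ defines a morphism $f\colon S\to Y\times\tilde{\cal A}_h$. In genus $g+n-e+1$ we get
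$$[Z]=f_*[S]*t+z'', \tag{3}$$
where $t$ is toric of dimension $n-e$ and the components of $z''$ have images of dimension $<e$.

Since $q$ is proper and surjective, rational equivalences lift up to a multiple. So we may represent $z$ by a cycle whose push-forward is zero as a cycle. If $e=n$, then $t$ in (3) is a zero-cycle of degree $\deg(Z/\overline Z)/\deg(S/\overline Z)$. We use the same $S$ for all components over a given $\overline Z$; their first terms in (3) then cancel. Only components with $e<n$ remain, and we apply (3) for $e=n-1,\ldots,0$ in turn. $\square$

*Proof of Theorem 3.* i) Let $z\in CH_d(\tilde{\cal A}_g)$. By Theorem 1 there is an $s\in M_d$ with $q_*(z-s)=0$ in genus $g+3d$. Apply (5.4) to $z-s$, and induction on $d$ to the factors $z'$. Each step raises the genus by an amount depending only on $d$. In each genus there are finitely many $X_\sigma$ modulo $GL_r(\mathbb Z)$, so the image has finite dimension.

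It remains to show that $M\otimes{\cal T}$ injects into the limit. For $i\ge1$, cap product with $\mathrm{ch}_i(\mathbb E)$ commutes with stabilization and is a derivation for $*$. It kills ${\cal T}$, because $\mathbb E$ is trivial on $X_\sigma$. Suppose that $\sum s_a*t_a=0$, where the $s_a$ belong to a homogeneous basis of $M$ and the $t_a\in{\cal T}$ are non-zero. Choose $s_a$ of maximal dimension. By (2.2) some homogeneous polynomial in the $\mathrm{ch}_i(\mathbb E)$ is dual to it. Capping with this polynomial gives $t_a=0$, a contradiction.

ii) Let $\Gamma\subset S\times\tilde{\cal A}_g$ be the graph of $f$, and choose $m$ such that $S$, $f$ and $z$ are defined over $\mathbb F_{p^{2m}}$. Apply (3.5) with $Y=S$ to $q_*\Gamma$, lift the factors through $q_*$, and apply (5.4) to the difference. In some genus we get
$$\varphi^m_*\Gamma-\Gamma=\sum_i\Gamma_i*s_i, \tag{4}$$
where each $s_i$ is a Moret-Bailly or toric cycle of dimension $j_i\ge1$. Letting both sides act on $z$ gives
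$$(p^{2md}-1)\,f_*z=\sum_i\Gamma_i(z)*s_i .$$
By de Jong's theorem [dJ], $\Gamma_i$ is a combination of images of smooth projective varieties $S'$ under maps $(\pi,f')$ to some $S\times\tilde{\cal A}_h$. So $\Gamma_i(z)$ is a combination of classes $f'_*\pi^*z$. By the projection formula $\pi^*z$ is numerically trivial, and it has dimension $d-j_i<d$. We conclude by induction on $d$; for $d=0$ the class $f_*z$ has degree zero and vanishes.

iii) Let $\gamma\in H_a(S,\mathbb Q_l)$ with $a>0$. By Deligne's theorem [D], Frobenius has no eigenvalue $1$ on this group, so $\gamma=(\mathrm{Frob}_*-1)\gamma'$ for some $\gamma'$. Then (4) gives $f_*\gamma=\sum\Gamma_i(\gamma')*s_i$. As in ii), the class $\Gamma_i(\gamma')$ comes from smooth projective varieties and has degree $a-2j_i$. Induction on $a$ finishes the proof. $\square$

## §6 Concluding Remarks

Cycles modulo algebraic equivalence do not change under extension of an algebraically closed ground field. So, modulo algebraic equivalence, Theorem 1 holds over every algebraically closed field of characteristic $p$.

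In characteristic zero we have no substitute for §3. A cycle defined over a number field, such as the Torelli cycle or a Noether–Lefschetz cycle, satisfies Theorem 1 after reduction modulo every prime. We do not know whether it does so before reduction. Nor have we determined the relations in ${\cal T}$.

One expects that $CH_d({\cal A}_g^*)\cong M_d$ as soon as $g$ is large compared to $d$. Theorem 1 reduces this to a vanishing statement. If $g\ge4d$ and $CH_d({\cal A}_h)=0$ for $g-3d<h\le g$, then every $d$-cycle on ${\cal A}_g^*$ is equivalent to one on ${\cal A}^*_{g-3d}$, and the isomorphism follows.
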